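# Multi-scale complexity of patterns with a provable maximum at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measure of structural complexity should be small for plain order and for pure noise, and large for patterns organized on many scales. The multi-scale structural complexity of Bagrov et al. was designed for this purpose, but in its block-averaging form it is maximized by a checkerboard, however its scales are weighted. We introduce a parameter-free replacement, computable in linear time, and prove that it is stable, vanishes for noise, and stays bounded for periodic and piecewise smooth patterns. For a single $L\times L$ snapshot of the Ising model, we show that it equals $\frac14\log_2\min(L,\xi)$ up to an error of order one, where $\xi$ is the correlation length. Its maximum therefore locates the critical point to within $O(1/L)$. The same law holds after the spins are blurred, corrupted by noise, or locally encoded so that all correlation functions up to a prescribed order are those of coin tosses. In three dimensions, we prove that the measure diverges logarithmically at the critical point and is bounded at every other temperature.

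**Significance.** Critical states are the standard example of complexity between order and randomness, and many complexity measures are tested by looking for a peak at a phase transition. For measures computed from a single image, the evidence has been numerical. We give a simple measure for which the height, shape and position of the peak can be derived. The result survives local distortions of the image and does not require the observer to identify the order parameter.

---

Neither a crystal nor a screen of static looks complex, although they lie at opposite ends of any scale of randomness. What both lack is structure that keeps changing as one zooms out. Following the idea of self-dissimilarity [1], Bagrov et al. [2] turned this observation into an algorithm. They coarse-grain a pattern step by step, take half the squared distance $\mathcal C_k$ between successive versions, and form $\mathcal C=\sum_k\mathcal C_k$. In their simulations, one snapshot per temperature was enough to find the Ising transition. The method has since been applied to quantum states [3], Hubbard models [4, 5], visual perception [6] and brain imaging [7]. Ref. [2] also set out what such a measure should do:

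- use all scales of the pattern;
- follow a fixed recipe with few subjective choices;
- respond weakly to mild deformations;
- take small values on simple order and on complete disorder.

The last condition is not met. Let $O_k$ be the mean square of the pattern after averaging over blocks of side $2^k$. Block averaging is an orthogonal projection, so $\mathcal C_k=\frac12(O_k-O_{k+1})$ and the sum telescopes. For pixels of modulus at most 1, this gives $\mathcal C\le\frac12$, a value approached by coin tosses. The usual remedy is to discard some scales [2, 6]. But a checkerboard with cells of side $2^k$ has $\mathcal C_k=\frac12$, so *every* sum of the $\mathcal C_k$ with fixed nonnegative weights is maximized by a checkerboard.

An older line of work places complexity between order and disorder by construction [8, 9]. A recent compression-based measure of this kind peaks at the Ising transition in simulations [10]. Such a peak cannot be taken for granted: the mutual information between two halves of the same model was found to peak elsewhere [11]. To our knowledge, no measure computed from a single pattern has been proved both to meet the four conditions and to peak at a critical point.

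Here we construct one by applying the order–disorder idea separately at each scale, to the rate at which coarse-graining destroys variance. We first verify the four conditions. We then state a law for the Ising model and extend it to distorted and hidden order. The derivations follow in three analytical sections. The paper contains no numerical results.

## Method

A pattern is a function $f$ on a box of side $L=2^N$ in $\mathbb Z^d$, $d=2$ or $3$, with values in a Euclidean space. We cut it into lattice slices of dimension $D=d-1$ in each of the $d$ orientations. For a picture, the slices are its rows and columns. Working with slices leaves many blocks to average over, even at the largest scale.

Divide each slice into $D$-dimensional blocks of side $2^k$. From now on, $O_k$ is the squared norm of the block average of $f$, averaged over all blocks of all slices. The variance that survives $k$ steps of coarse-graining is

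$$W_k=O_k-O_N,\qquad W_0\ge W_1\ge\dots\ge W_N=0. \tag{1}$$

This is twice the tail $\sum_{j\ge k}\mathcal C_j$ of the partial complexities of the slices. Block variances are also a classical tool for estimating scaling exponents [12, 13].

For noise, $2^{Dk}W_k$ does not grow with $k$. We follow its record value, so that oscillations are not counted repeatedly:

$$V_k=\max_{j\le k}2^{Dj}W_j,\qquad t_k=\log\frac{V_{k+1}}{V_k}. \tag{2}$$

Logarithms are to base 2. Since $W_{k+1}\le W_k$, we have $0\le t_k\le D$. The value $t_k=0$ means that scale $k$ behaves like noise, and $t_k=D$ means that coarse-graining removes nothing. We define the complexity as the accumulated distance from these two trivial behaviors:

$$\mathcal K=\sum_{k=0}^{N-1}\mathcal K_k,\qquad \mathcal K_k=\min(t_k,\,D-t_k), \tag{3}$$

with $\mathcal K=0$ if $W_0=0$. The cost is linear in the number of pixels. The value is unchanged by a change of brightness or contrast, and by magnifying the pattern twofold.

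Three bounds will be used throughout. For $i\le j$,

$$\sum_{k=i}^{j-1}\mathcal K_k\le\min\Big\{\log\frac{V_j}{V_i},\ \ \log\frac{2^{D(j-i)}V_i}{V_j},\ \ \frac D2(j-i)\Big\}. \tag{4}$$

The letters $c$ and $C$ denote positive constants, independent of $L$, that may change from line to line.

## Complexity of ordered and random structures

The first two conditions hold by construction. The other two take the following form.

**Proposition.** *(i) If the pixels are independent, identically distributed and bounded, then $\mathbb E\,\mathcal K\le CL^{-1/2}$.*

*(ii) If $f$ has period $P$ along every axis, then $\mathcal K\le D\log P+6$.*

*(iii) Let $|f|\le1$, $W_0>0$, and $\Theta=L^{1-d}\sum_{\langle xy\rangle}|f_x-f_y|$, summed over neighboring sites. Then $\mathcal K\le2+\log(\Theta/W_0)$.*

*(iv) If $W_0(f)>0$ and $\varepsilon_k^2=V_k(\delta f)/V_k(f)$, then*
$$|\mathcal K(f+\delta f)-\mathcal K(f)|\le8\sum_{k=0}^N\min(1,\varepsilon_k).$$

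Part (iii) shows that a fixed piecewise smooth picture has bounded complexity at every resolution. Part (iv) says that a deformation matters only through its relative size at each scale.

*Proof.* (i) Center the pixels and let $v>0$ be their variance. For one orientation, $2^{Dk}O_k$ is a mean of $L\,2^{D(N-k)}$ independent variables with expectation $v$ and bounded variance. Hence $\Delta=\max_k|2^{Dk}O_k-v|$ satisfies $\mathbb E\Delta^2\le C/L$. We have $V_N\le v+\Delta$ and $V_0\ge v-\Delta-(v+\Delta)/L$. For $L\ge4$ and $\Delta\le v/4$, Eq. 4 gives $\mathcal K\le C(\Delta+1/L)$. The event $\Delta>v/4$ has probability at most $C/L$, and $\mathcal K\le N$ always.

(ii) We may assume $P\le L$. In a given slice, subtract the mean over a period cell and let $s^2$ be the variance over that cell. Complete cells fill at least a quarter of the slice, so its variance is at least $s^2/4$.

A block of side $h\ge P$ contains each site of the cell between $\lfloor h/P\rfloor^D$ and $(\lfloor h/P\rfloor+1)^D$ times. Its average therefore has norm at most $3Ps/h$, and $h^D(3Ps/h)^2\le9P^Ds^2$. For $2^k<P$ we have $2^{Dk}W_k\le P^DW_0$. Averaging over slices gives $V_N\le36P^DV_0$, and Eq. 4 applies.

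(iii) Let $f^{(k)}$ be the block-averaged pattern. Joining pairs of sites in a block by coordinate paths shows that the sum of $|f-f^{(k)}|$ over the block is at most $2^{k-1}$ times the sum of $|f_x-f_y|$ over its edges. With a bar denoting the mean over all slices,
$$W_0-W_k=\overline{f\cdot(f-f^{(k)})}\le2^{k-1}\Theta/L .$$
In particular, $W_0\le\Theta/2$. For $j=\max(0,\lfloor\log(W_0L/\Theta)\rfloor)$ we get $W_j\ge W_0/2$. By Eq. 4, the scales below $j$ contribute at most 1, and the others at most $N-j\le\log(2\Theta/W_0)$.

(iv) The quantity $\sqrt{V_k}$ is a seminorm of $f$. If $\varepsilon_k\le\frac12$, the deformation therefore changes $\log V_k$ by at most $4\varepsilon_k$. Each $\mathcal K_k$ lies in $[0,1]$ and is 1-Lipschitz in $t_k$, so it changes by at most $4\min(1,\varepsilon_k)+4\min(1,\varepsilon_{k+1})$. ∎

## Complexity across the Ising transition

Consider the model $H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y$ at inverse temperature $\beta$. A *snapshot* is the restriction to a box of side $L$ of one sample of the infinite-volume plus state. For $\beta\le\beta_c$ this is the unique Gibbs state.

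In two dimensions, fix any $\beta_{\max}>\beta_c$ and put

$$\xi=1+|\beta-\beta_c|^{-1},\qquad \ell=\min(L,\xi).$$

Near the transition, $\xi$ is the correlation length up to a constant factor.

**Theorem 1.** *For a snapshot of the planar Ising model, uniformly in $0\le\beta\le\beta_{\max}$, $L$ and $x\ge0$,*

$$\mathbb P\big(|\mathcal K-\tfrac14\log\ell|>x\big)\le Ce^{-cx}, \tag{5}$$

$$\mathbb P\big(\mathcal K>\tfrac14\log\ell+C\big)\le C(\ell/L)^2. \tag{6}$$

The complexity thus grows without bound as the transition is approached from either side, while its sample-to-sample fluctuations remain of order one. The coefficient $\frac14$ is the critical exponent $\eta$. The second estimate rules out false peaks in a fine temperature scan.

**Corollary.** *Take one snapshot at each $\beta\in\{0,1/L,2/L,\dots\}$ up to $\beta_{\max}$, and let $\hat\beta$ be any maximizer of $\mathcal K$. Then, for $R\ge1$,*
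$$\mathbb P\big(|\hat\beta-\beta_c|>R/L\big)\le CR^{-c}.$$
*The snapshots need not be independent.*

*Proof.* Some grid point lies within $1/L$ of $\beta_c$ and has $\ell=L$. By Eq. 5, its complexity is at least $N/4-\frac18\log R$, except with probability $CR^{-c}$. A grid point at distance $i/L>R/L$ from $\beta_c$ has $\ell\le CL/i$. By Eq. 6, all such points have $\mathcal K\le N/4-\frac14\log R+C$, except with probability $C\sum_{i>R}i^{-2}\le C/R$. For large $R$, none of them is then a maximizer. ∎

The error $1/L$ is the width of the finite-size critical window. No derivative with respect to temperature is needed.

The cubic lattice has no exact solution, but the transition is still characterized by $\mathcal K$.

**Theorem 2.** *For a snapshot of the three-dimensional Ising model at fixed $\beta$, the following holds with probability tending to 1 as $L\to\infty$. If $\beta\ne\beta_c$, then $\mathcal K\le C(\beta)$. If $\beta=\beta_c$, then $c\log L\le\mathcal K\le\log L$.*

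## Complexity of distorted and hidden order

An experiment rarely records the spins themselves. Let $\zeta_x$ be independent, identically distributed noise variables with finitely many values, independent of $\sigma$ and with a law that does not depend on $\beta$. An *image* of the planar model is a pattern

$$f_x=\Phi\big((\sigma_{x+y},\zeta_{x+y})_{|y|\le r}\big),$$

where $\Phi$ is any fixed vector-valued function. We call the image *faithful* if $\mathbb E[u\cdot f_x\mid\sigma]=\sigma_x+\text{const}$ for some vector $u$. The observer need not know $\Phi$ or $u$.

**Theorem 3.** *Theorem 1 and its Corollary hold for every faithful image, with the same coefficient $\frac14$. Only $c$ and $C$ depend on the image.*

For example, flipping each spin independently with probability 49% gives a faithful image.

Nonlinear codes are handled by a generic preprocessing step. Replace each pixel by the indicator vector of the patch around it, so that block averages become histograms of patches. If any function of the patch recovers $\sigma_x$, exactly or without bias, the resulting image is faithful. The proof also covers blurring by any finite linear filter with nonzero total weight.

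As an extreme case, take $q\ge3$ binary channels with

$$H=-\sum_{\langle xy\rangle}\prod_{i=1}^q\tau^i_x\tau^i_y .$$

The product $\sigma_x=\prod_i\tau_x^i$ is an Ising field, while any $q-1$ channels consist of independent fair coins. Every correlation function with fewer than $q$ factors is thus independent of temperature.

Each $\mathcal C_k$ of the vector pattern $(\tau^1,\dots,\tau^q)$ is a sum of single-channel terms, each distributed exactly as for white noise. The same is true of our $W_k$ before preprocessing. After passing to indicators of the $2^q$ pixel values, Theorem 3 applies, and $\mathcal K$ finds the transition to within $O(1/L)$.

## Mean flow of the block variance

We prove Theorem 3, which contains Theorem 1. Write $m=\langle\sigma_0\rangle$, $G(x)=\langle\sigma_0\sigma_x\rangle$, $g=G-m^2$ and $\sigma_S=\prod_{x\in S}\sigma_x$. Distances $|x|$ are in the maximum norm, and an integer argument of $G$ or $g$ denotes a displacement along an axis. We use the following known results.

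**(A)** The FKG and Griffiths inequalities and reflection positivity hold [14]. The function $G(j)$ decreases, and $G(|x|_1)\le G(x)\le G(|x|)$ [15].

**(B)** A sum $\Sigma$ of spins satisfies $\langle\Sigma^{2p}\rangle\le(2p-1)!!\,\langle\Sigma^2\rangle^p$ [16]. For sets $S,S'$ of even size,
$$0\le\mathrm{Cov}(\sigma_S,\sigma_{S'})\le\sum\langle\sigma_T\sigma_{T'}\rangle\langle\sigma_{S\setminus T}\sigma_{S'\setminus T'}\rangle,$$
summed over odd subsets $T\subset S$, $T'\subset S'$ [17]. These zero-field inequalities involve only even correlations. They hold in the plus state, as one sees by merging the boundary into a single spin.

**(C)** In the plane, $j^{1/4}G(j)\to A>0$ when $j\to\infty$ and $j/\xi\to0$. Indeed, $j^{1/4}G(j)$ converges at fixed $j(\beta-\beta_c)$, and the limit tends to $A$ as this product tends to zero [18; 19, Theorem 1.1]. Monotonicity in $\beta$ gives the stated form.

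**(D)** In the plane, $m\le C\xi^{-1/8}$. The exponential decay rate of $g(j)$ is $2(\beta^*-\beta)$ for $\beta<\beta_c$ and $4(\beta-\beta^*)$ for $\beta>\beta_c$, where $\sinh2\beta\sinh2\beta^*=1$ [20]. In both cases it is at least $2/\xi$.

**(E)** Let $\phi$ be the planar Fortuin–Kasteleyn measure [21] and $\Lambda_R=[-R,R]^2$. At $\beta_c$, open crossings of rectangles and open circuits in annuli of fixed shape have probability at least $c$, for any boundary condition [22]. Also, for some constant $M\ge2$, events inside $\Lambda_R$ and outside $\Lambda_{MR}$ are independent up to a factor of 2 [22, 23].

These facts imply a uniform bound on correlations:

$$0\le g(x)\le C(1+|x|)^{-1/4}e^{-|x|/\xi}. \tag{7}$$

By (A), it suffices to check this on an axis. By (C), it holds for $j\le j_0=\lfloor c\xi\rfloor$. Reflection positivity applied to $\sigma-m$ gives $g(j)^2\le g(j-1)g(j+1)$. The ratios $g(j+1)/g(j)$ therefore increase to their limit, which is at most $e^{-2/\xi}$ by (D). Hence $g(j)\le C\xi^{-1/4}e^{-2j/\xi}$ for $j\ge j_0$, which proves Eq. 7.

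We next show that, at long distances, every odd local observable acts as a multiple of the spin. The argument adapts Kesten's construction of the incipient infinite cluster [24]. Related limits exactly at $\beta_c$ appear in [25].

**Lemma 1.** *There are numbers $\kappa_S$, indexed by finite sets of odd size, with $\kappa_{\{0\}}=1$, such that*
$$\langle\sigma_S\sigma_{S'+x}\rangle/G(x)\to\kappa_S\kappa_{S'}\qquad\text{as }|x|\to\infty\text{ and }\beta\to\beta_c .$$

*Proof.* For a circuit $\gamma$ surrounding a fixed box that contains $S$ and $0$, let $\langle\cdot\rangle_\gamma$ denote the state with plus spins on $\gamma$. Let $\phi_\gamma$ be $\phi$ conditioned on $\gamma$ being open. Then $\langle\sigma_S\rangle_\gamma$ is the $\phi_\gamma$-probability of an increasing event: every cluster other than that of $\gamma$ contains an even number of points of $S$.

Put $\rho_S(\gamma)=\langle\sigma_S\rangle_\gamma/\langle\sigma_0\rangle_\gamma$. This ratio is bounded, because $\langle\sigma_0\rangle_\gamma\ge\langle\sigma_S\rangle_\gamma\langle\sigma_S\sigma_0\rangle_\gamma\ge c\langle\sigma_S\rangle_\gamma$.

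First let $\beta=\beta_c$. Set $R_i=M^iR$ and let $\gamma$ surround $\Lambda_{R_4}$. Let $E$ be the event that $\gamma$ is open and connected to $\Lambda_{R_3}$. For every edge configuration $\alpha$ in $\Lambda_R$,

$$c\le\frac{\phi(\alpha,\ \gamma\text{ open},\ 0\leftrightarrow\gamma)}{\phi(\alpha,\ 0\leftrightarrow\partial\Lambda_{R_2})\,\phi(E)}\le2. \tag{8}$$

The upper bound is the mixing property in (E). For the lower bound, condition on $\alpha$ and apply FKG to three increasing events. Two of them are $0\leftrightarrow\partial\Lambda_{R_2}$ and $E$. The third is that there are open circuits in $\Lambda_{R_2}\setminus\Lambda_{R_1}$ and $\Lambda_{R_4}\setminus\Lambda_{R_3}$, and an open path from $\Lambda_{R_1}$ to $\partial\Lambda_{R_4}$. Together they force $0\leftrightarrow\gamma$. By (E), the last two have conditional probabilities at least $\phi(E)/2$ and $c$.

By Eq. 8, the measures $\mu_\gamma=\phi_\gamma(\,\cdot\mid0\leftrightarrow\gamma)$, restricted to $\Lambda_R$, agree up to constant factors. Any two are therefore within total variation distance $1-c$.

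Let $\Gamma$ be the outermost open circuit in $\Lambda_R$ that surrounds $\Lambda_s\supset S$. By (E), it fails to exist with probability at most $\epsilon$, for any boundary condition, where $\epsilon\to0$ as $R/s\to\infty$. By FKG, this remains true after conditioning on an increasing event. Since $S$ is odd, the event representing $\langle\sigma_S\rangle_\gamma$ forces $\Gamma\leftrightarrow\gamma$. The Markov property gives

$$\langle\sigma_S\rangle_\gamma=(1+O(\epsilon))\sum_{\gamma'}\phi_\gamma(\Gamma=\gamma',\ \gamma'\leftrightarrow\gamma)\,\langle\sigma_S\rangle_{\gamma'} .$$

Dividing by $\langle\sigma_0\rangle_\gamma$ shows that $\rho_S(\gamma)$ is the $\mu_\gamma$-average of $\rho_S(\Gamma)$, up to $O(\epsilon)$.

Let $\mathrm{osc}(s)$ be the oscillation of $\rho_S$ over circuits surrounding $\Lambda_s$. We have shown that $\mathrm{osc}(R_4)\le(1-c)\,\mathrm{osc}(s)+C\epsilon$. Letting $R\to\infty$ and then $s\to\infty$ gives $\mathrm{osc}(s)\to0$. Thus $\rho_S(\gamma)$ converges uniformly to a limit $\kappa_S$.

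Now fix large $s$ and $R$, let $|x|>3R$, and decompose in the same way around both $0$ and $x$:

$$\langle\sigma_S\sigma_{S'+x}\rangle=(1+O(\epsilon))\sum_{\gamma,\gamma'}\phi(\Gamma_0=\gamma,\ \Gamma_x=\gamma',\ \gamma\leftrightarrow\gamma')\,\langle\sigma_S\rangle_\gamma\langle\sigma_{S'+x}\rangle_{\gamma'} .$$

The same formula holds for $G(x)$. Their ratio is therefore, up to $O(\epsilon)$, an average of $\rho_S(\gamma)\rho_{S'}(\gamma'-x)$. Both $\epsilon$ and these finitely many ratios are finite-volume quantities, continuous in $\beta$. The claim follows. ∎

Center $f$, which leaves $W_k$ unchanged, and put

$$w_k=\mathbb E\,O_k,\qquad \omega_k=2^{-k}\min(2^k,\xi)^{3/4}.$$

**Lemma 2.** *For a faithful image, $w_0\ge c$, and $2^{k/4}w_k\to\lambda>0$ as $k\to\infty$ and $2^k/\xi\to0$.*

*Proof.* The first claim follows from $\mathrm{Var}(u\cdot f_0)\ge1-m^2$. For the second, note that the limit forces $\beta\to\beta_c$. Split each component of $f$ into three parts: $f-\mathbb E[f\mid\sigma]$, and the even and odd parts of $\mathbb E[f\mid\sigma]$.

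The first part has covariances of finite range, so its average over a segment of length $2^k$ has variance $O(2^{-k})$. By (B) and Lemma 1, the even part has covariance $O(G^2)$ and gives $O(2^{-k/2})$.

Write the odd part as $\sum_Sa_S\sigma_S$ and put $\kappa=\sum_Sa_S\kappa_S$. Its mean is $O(m)$, because the cluster representation gives $\langle\sigma_S\rangle\le|S|m$ for odd $S$. By Lemma 1, (C) and (D), its covariance at distance $1\ll j\ll\xi$ is $(\kappa^2A+o(1))j^{-1/4}$. The variance of its segment average, multiplied by $2^{k/4}$, thus tends to
$$\kappa^2A\int_0^1\!\!\int_0^1|y-y'|^{-1/4}\,dy\,dy' .$$

Cross terms are negligible by Cauchy–Schwarz. Finally, faithfulness gives $\sum_iu_i\kappa^{(i)}=1$ over the components $i$, so $\lambda>0$. ∎

Faithfulness is used only in this lemma. For a linear filter, $\kappa$ is its total weight, and $w_0\ge c$ because every local spin configuration has probability bounded below. This justifies the remark on blurring.

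## Complexity of a single snapshot

It remains to show that one sample follows the mean flow closely enough. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

**Lemma 3.** *We have $w_k\le C\omega_k$ for all $k$. If $2^n\le\ell\le C2^n$, then*

$$\|O_k-w_k\|_2\le C\omega_k\,2^{-(N-k)/16}\qquad(k\le n), \tag{9}$$

$$\|O_k-w_k\|_4\le C\omega_k\,2^{-(N-k)/2}\,2^{-(N-n)/2}\qquad(n\le k\le N). \tag{10}$$

*Proof.* By the triangle inequality, it is enough to treat rows and one component of $f$.

*Step 1: comparison with the spins.* Label the noise values by integers. The pair $(\sigma,\zeta)$ satisfies FKG. Following Newman [26], write $X\prec U$ if both $U+X$ and $U-X$ are increasing. If $X\prec U$ and $X'\prec U'$, applying FKG to $U\pm X$ and $U'\pm X'$ gives

$$|\mathrm{Cov}(X,X')|\le\mathrm{Cov}(U,U'). \tag{11}$$

For centered $X\prec U$ and even $p$, we also have $\|X\|_p\le2\|U\|_p$. To see this, put $U_\pm=(U\pm X)/2$. Convexity gives $U^p\ge U_\pm^p+pU_\pm^{p-1}U_\mp$, and the last term has nonnegative mean by FKG. Hence $\|U_\pm\|_p\le\|U\|_p$.

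For a segment $I$ of length $2^k$, let $X_I$ be the average of $f$ over $I$, divided by $\sqrt{\omega_k}$. Define $U_I$ in the same way from the centered version of $C\sum_{|y|\le r}(\sigma_{x+y}+\zeta_{x+y})$. For large $C$, we have $X_I\prec U_I$. For two such segments at distance $h$, summing Eq. 7 gives

$$\mathrm{Cov}(U_I,U_J)\le\begin{cases}C(1+h/2^k)^{-1/4},&2^k\le\xi,\\ Ce^{-h/2\xi},&2^k\ge c\xi.\end{cases} \tag{12}$$

Taking $I=J$ proves $w_k\le C\omega_k$. If $2^k\le\xi$, then $m^2\le C\omega_k$, so (B) bounds every moment of the spin part of $U_I$. The noise part is a sum of independent bounded variables, and its moments are bounded too. Thus $\|X_I\|_p\le C_p$ for $2^k\le\xi$.

*Step 2: factorization.* Let $Q$ and $Q'$ be products of variables $X_I$, with at most $s$ factors in total and all moments bounded. Suppose that $\mathrm{Cov}(U_I,U_J)\le\theta$ whenever $I$ occurs in $Q$ and $J$ in $Q'$. Then

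$$|\mathrm{Cov}(Q,Q')|\le C_s\sqrt\theta. \tag{13}$$

Indeed, assume $\theta\le1$ and truncate each factor at $\pm T$, with $T\ge1$. A truncated product of $s'$ factors is $\prec T^{s'-1}\sum U_I$, so Eq. 11 bounds the truncated covariance by $s^2T^s\theta$. The moment bounds make the truncation error at most $C_sT^{-s}$. Take $T=\theta^{-1/2s}$.

Now $O_k/\omega_k$ is the mean of the $X_I^2$. For $k\le n$, Eqs. 12 and 13 bound its variance by the average of $C(1+h/2^k)^{-1/8}$ over pairs of segments. This is at most $C(2^k/L)^{1/8}$, which proves Eq. 9.

*Step 3: scales above $\xi$.* If $\xi>L$, then $N-n$ is bounded and Eq. 10 follows from Step 1. Assume $\xi\le L$.

Consider a family of segments indexed by points $v\in\mathbb Z^2$, with all moments of $X_v$ bounded and $\mathrm{Cov}(U_v,U_{v'})\le Ce^{-c|v-v'|}$. For $Y_v=X_v$ or $Y_v=X_v^2-\mathbb EX_v^2$, and any finite set $F$ of indices, we claim that

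$$\Big\|\sum_{v\in F}Y_v\Big\|_p\le C_p|F|^{1/2}. \tag{14}$$

Any $s$ indices of diameter $\Delta>0$ split into two groups at distance at least $\Delta/s$. Write their joint cumulant as a polynomial in moments, and factorize each moment between the groups. The result is zero, and by Eq. 13 the error is at most $C_se^{-c_s\Delta}$. Hence every cumulant of the sum is $O(|F|)$. The first cumulant vanishes, so the moment of order $2p$ is $O(|F|^p)$, as claimed.

Apply Eq. 14 first to the segments of length $2^n$ that make up a longer segment. This extends $\|X_I\|_p\le C_p$ to all $k\ge n$. Next, group the rows by their index modulo $2^n$. Each group contains $2^{N-k}2^{N-n}$ segments of length $2^k$, and by Eq. 12 they form a family of the required kind. Applying Eq. 14 to their squares and averaging over the groups gives Eq. 10. ∎

*Proof of Theorems 1 and 3.* By Lemma 2, choose $k_0\ge1$ and $0<\delta\le1$ such that $|2^{k/4}w_k/\lambda-1|\le0.02$ whenever $k\ge k_0$ and $2^k\le\delta\xi$. Let $n=\lfloor\log(\delta\ell)\rfloor$ if this is at least $k_0$, and $n=0$ otherwise. Then $2^n\le\ell\le C2^n$.

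Call a level $k\in[k_0,n]$ *good* if $|2^{k/4}W_k/\lambda-1|\le0.05$, and call level 0 good if $W_0\ge w_0/2$. Recall that $W_k=O_k-O_N$. For $k\le n$ we have $\mathbb EO_N\le CL^{-1/4}=C\omega_k2^{-(N-k)/4}$. Markov's inequality and Lemma 3 give

$$\mathbb P(k\text{ not good})\le C2^{-(N-k)/8},\qquad \mathbb P(n\text{ not good})\le C4^{-(N-n)}. \tag{15}$$

The second bound uses Eq. 10 at levels $n$ and $N$, and is trivial when $N-n$ is bounded. Summing Eq. 10 over $k$ also shows that $Z=2^{-3n/4}\max_{k\ge n}2^kO_k$ satisfies

$$\mathbb P(Z>C+z)\le Cz^{-4}\,4^{-(N-n)}. \tag{16}$$

*Upper bound.* Suppose that a level $j\le n$ is good. Then $V_n\ge V_j\ge c2^{3j/4}$. Also, $V_0\le C$ and $V_N\le\max(V_n,2^{3n/4}Z)$. Applying Eq. 4 to the ranges $[0,j]$, $[j,n]$ and $[n,N]$ gives

$$\mathcal K\le\log\frac{2^jV_0}{V_j}+\frac{n-j}2+\log\frac{V_N}{V_n}\le\frac n4+(n-j)+\log(1+Z)+C .$$

Taking $j=n$ and using Eqs. 15 and 16 proves Eq. 6.

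For an integer $0\le y\le N$, take $j=n-y$ if this is at least $k_0$, and $j=0$ otherwise. We obtain $\mathcal K\le n/4+2y+C$ except with probability $C2^{-y/8}$. Since $\mathcal K\le N/2$ always, this proves the upper tail in Eq. 5.

*Lower bound.* By Eq. 15, all levels $k_0\le k\le n-y$ are good except with probability $C2^{-y/8}$. On this event, consecutive levels satisfy
$$W_{k+1}/W_k\ge2^{-1/4}\cdot0.95/1.05>2^{-1/2}.$$
Thus $2^kW_k$ grows by a factor of at least $\sqrt2$ per step. Since $V_{k_0}\le C$, it sets a record at every level from some fixed $k_1$ up to $n-y$. In this range $V_k=2^kW_k$ and $t_k\ge\frac12$, so

$$\mathcal K\ge\sum_{k=k_1}^{n-y-1}(1-t_k)=\log\frac{W_{k_1}}{W_{n-y}}\ge\frac{n-y}4-C .$$

If $n-y\le k_1$, the final bound holds because $\mathcal K\ge0$. This completes Eq. 5. The Corollary used only Eqs. 5 and 6, so it holds for images as well. ∎

## Critical divergence on the cubic lattice

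*Proof of Theorem 2.* The blocks are now squares, and $D=2$. Center the spins and put $v_k=4^kw_k$. Then

$$v_k=\sum_{x\in\mathbb Z^2\times\{0\}}g(x)\,(1-2^{-k}|x_1|)_+(1-2^{-k}|x_2|)_+ , \tag{17}$$

which is nondecreasing in $k$.

For $\beta\ne\beta_c$, the function $g$ decays exponentially [27, 28], so $v_k\le\chi=\sum_xg(x)<\infty$. Steps 2 and 3 of Lemma 3 apply with indices in $\mathbb Z^3$, $X=U$, $\omega_k=4^{-k}$ and $n=0$. They give
$$\|4^kO_k-v_k\|_2\le CL^{-1/2}2^{-(N-k)}.$$
With probability tending to 1, we thus have $V_N\le2\chi$ and $V_0\ge(1-m^2)/2$. Eq. 4 then bounds $\mathcal K$.

At $\beta_c$, put $\chi_j=\sum_{|x|\le j}G(x)$ and $B_j=\sum_{i=0}^j(i+1)G(i)$. We use $m=0$ [29], the infrared bound $G(x)\le C/|x|$ (see [30]), and two further estimates, valid for $R,j\ge1$:

$$\chi_{Rj}\le CR^2\chi_j,\qquad G(j)\ge\frac{c}{\chi_{4j}+jB_{4j}}. \tag{18}$$

The first is [30, Theorem 5.6]. The second is [31, Theorem 1.3], with the constant adjusted to cover small $j$.

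*The flow is not that of noise.* By (A), $B_{4j}\le CB_j$ and $\chi_j\le CjB_j$, and Eq. 17 gives $v_k\ge cB_{2^k}$. The second estimate in Eq. 18 then yields $B_j\ge\frac12j^2G(j)\ge cj/B_j$. Hence $v_k\ge c2^{k/2}$.

*The flow is not that of order.* Let $j=2^k$ and $|x|\ge3Rj$. By (A), $G(x)\le G(y)$ for all $|y|\le Rj$. The first estimate in Eq. 18 gives

$$G(x)\le\frac{\chi_{Rj}}{(Rj)^3}\le\frac{CB_j}{Rj^2}\le\frac{Cw_k}R .$$

Fix an integer $R$ for which this is at most $w_k/2$. Two block averages $3R+1$ blocks apart then differ by at least $\sqrt{w_k}$ in $L^2$. By the triangle inequality and translation invariance, adjacent ones differ by at least $\sqrt{w_k}/(3R+1)$.

The loss $w_k-w_{k+1}$ is half the mean squared difference over the 16 ordered pairs of sub-blocks of a block. Eight of these pairs are adjacent, so $w_{k+1}\le(1-c)w_k$. Therefore $\bar t_k=\log(v_{k+1}/v_k)$ lies in $[0,2-c]$, and $\min(\bar t_k,2-\bar t_k)\ge c\,\bar t_k$.

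*One sample suffices.* For block averages $s_I$ and $s_J$, (B) gives $\mathrm{Cov}(s_I^2,s_J^2)\le C\langle s_Is_J\rangle^2\le C\langle s_Is_J\rangle$. The infrared bound then gives $\mathrm{Var}\,O_k\le C/L$ and $\mathbb EO_N\le C/L$. Since $w_k\ge4^{-k}$,
$$\sum_{k\le N/8}\mathbb E\,|W_k/w_k-1|\le CL^{-1/4}.$$
As $v_k$ is nondecreasing, with probability tending to 1 we have $t_k=\bar t_k+O(L^{-1/8})$ for all $k<\lfloor N/8\rfloor$. For large $N$, it follows that $\mathcal K\ge c\log v_{\lfloor N/8\rfloor}-o(1)\ge cN$. The bound $\mathcal K\le N$ always holds. ∎

## Comparison with earlier measures

The original structural complexity [2] and its versions with selected scales or other filters [6, 7] are quadratic functions of the pixels. Their expected values are fixed by two-point correlations. The measure $\mathcal K$ uses the same kind of block variances at comparable cost. Combining them nonlinearly is what makes it small at both extremes. Theorem 3 then shows that patch statistics of any fixed order can be included without changing the critical law.

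The closest measure in spirit is that of Jacobus [10], which compares the compressibility of an image with that of its shuffled and sorted versions. It is bounded by $\frac12$, depends on a compressor, and has a peak that was observed numerically. The peak of $\mathcal K$ grows with the system, and its location and shape follow from Eqs. 5 and 6.

Other recent approaches work with probability distributions or collections of samples. They include fitted multiscale entropies [32], fluctuations of the information content, which reduce to the specific heat in equilibrium [33], and two-sample tests between neighboring temperatures [34]. A logarithmic peak with a shift of order $1/L$ has been seen numerically for a learned estimate of mutual information [35]. Here, a peak of that height and precision is proved for one snapshot per temperature, without training.

If the order parameter is known, its susceptibility also locates the transition, but it does not measure complexity. Its counterpart here is $V_N$, which is of order $L$ for a picture that is half black and half white. This exceeds the critical scale $L^{3/4}$. For the same picture, $\mathcal K$ stays bounded.

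## Conclusions

We have defined a multi-scale complexity that meets the four conditions of Ref. [2] in a precise sense. On the planar Ising model it obeys the law $\mathcal K=\frac14\log\min(L,\xi)+O(1)$, which is unchanged by faithful local imaging. On the cubic lattice it diverges only at the critical point.

The results have limits. The constants have not been evaluated, and because the coefficient $\frac14$ is small, the $O(1)$ term may matter at practical sizes. It may also be large under strong noise or elaborate encoding. The theorems concern windows in an infinite system, rather than periodic samples, and they do not cover the spiral and skyrmion textures studied in [2].

In three dimensions we have established only the order of the divergence. If correlations decay as $|x|^{-a}$ with $0<a<D$, the mechanism above suggests $\mathcal K\simeq\min(a,D-a)\log L$. Proving this for other models would make the complexity of a single image a direct probe of the universality class.
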